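\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hH}{\mathrm{H}}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\BdR}{\mathrm{B}_{\mathrm{dR}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rep}{Rep}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pr}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
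\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\title[Weight-monodromy implies formality]{A short proof that weight-monodromy
implies formality for rigid-analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrov and Zavyalov proved that the weight-monodromy conjecture for a smooth proper
rigid-analytic space over a $p$-adic local field forces its \'etale and de Rham
cohomology algebras to be formal. We give a short proof of their theorem which treats
$\ell\neq p$ and $\ell=p$ at once. The first obstruction to formality is a
Galois-invariant vector in the cokernel of a map between monodromy-pure
representations of the same negative weight, and every such vector is zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

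This note concerns formality of cohomology algebras in $p$-adic analytic geometry.
The prototype for results of this kind comes from K\"ahler geometry:

\begin{thm}[{\cite{DGMS}}]\label{thm:dgms}
The algebra of differential forms on a compact K\"ahler manifold is formal: a zigzag
of quasi-isomorphisms of commutative dg-algebras joins it to its cohomology ring.
\end{thm}

Deligne obtained an $\ell$-adic counterpart from the Weil conjectures, which allow one
to read off the cohomological degree from the eigenvalues of Frobenius
\cite[\S 5.3]{WeilII}. For smooth proper rigid-analytic spaces some hypothesis is
needed, since Petrov and Zavyalov exhibited a non-formal surface
\cite[Theorem 1.3]{PZ}. Following a suggestion of Bhatt, they showed that
weight-monodromy is sufficient. Our purpose is to give a simpler proof of this result:

\begin{thm}[{\cite[Theorem 1.2]{PZ}}; Theorem~\ref{thm:etale} and
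Corollary~\ref{cor:de-rham} below]\label{thm:main}
Let $X$ be a smooth proper rigid-analytic space over a finite extension $K$ of $\QQ_p$,
and let $\ell$ be any prime, with $\ell=p$ allowed. If every
$\hH^i_\et(X_{\CC_p},\QQ_\ell)$ satisfies the weight-monodromy conjecture, then
$\RGamma_\et(X_{\CC_p},\QQ_\ell)$ is a formal $E_\infty$-algebra. If in addition
$\ell=p$, then so is $\RGamma_\dR(X/K)$.
\end{thm}

The hypothesis is recalled in Definition~\ref{defn:pure}. It does not imply that
Frobenius separates the degrees: for a Tate curve, the eigenvalue $1$ occurs in both
$\hH^0$ and $\hH^1$.

The proof in \cite{PZ}, which is the only one we know of, lifts the cohomology algebra
through a sequence of symmetric monoidal derived $\infty$-categories: those of
finite-dimensional Galois representations, of de Rham representations when $\ell=p$,
and of mixed Weil--Deligne representations. Each lift rests on a comparison of Ext
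groups. The one for de Rham representations uses Fontaine's duality for almost
$\CC_p$-representations and the Fargues--Fontaine curve. These comparisons are of
independent interest and we do not reprove them, but none of them is needed for
formality. It is enough that each element of the absolute Galois group $G_K$, taken by
itself, acts on the algebra:

\begin{thm}\label{thm:criterion}
Let $A$ be an $E_\infty$-algebra over $\QQ_\ell$ with finite-dimensional total
cohomology. Suppose that $G_K$ acts on the graded vector space $\hH^*(A)$ so that
\begin{enumerate}
\item each $\hH^i(A)$ is a continuous representation, de Rham if $\ell=p$, which is
monodromy-pure of weight $i$;
\item the action of each $g\in G_K$ is induced by some self-equivalence of the
$E_\infty$-algebra $A$.
\end{enumerate}
Then $A$ is formal.
\end{thm}

The self-equivalences in (2) need not depend continuously on $g$ or be compatible with
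the group law.

\subsection*{Idea of the proof}
By homotopy transfer, $A$ is encoded by operations $m_n\colon H^{\otimes n}\to H$ of
degree $2-n$ on $H=\hH^*(A)$, where $m_2$ is the cup product. We remove
$m_3,m_4,\dots$ in turn by changes of coordinates. Once the operations between $m_2$
and $m_n$ are gone, the class of $m_n$ modulo coboundaries does not depend on any
choice, so it is Galois-invariant. This class lies in the cokernel of a map between two
spaces of multilinear operations of degree $2-n$, and both spaces are monodromy-pure of
weight $2-n<0$. Hence the power $N^{n-2}$ of the monodromy operator maps the part of
Frobenius weight $0$ isomorphically onto the part of Frobenius weight $4-2n$, in both
spaces and therefore in the cokernel. An invariant class has Frobenius weight $0$ and
is killed by $N$. So it vanishes, and $m_n$ can be removed.

The obstruction theory used here is classical. It is due to Halperin--Stasheff
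\cite{HS} and Kadeishvili \cite{Kad88}; see also \cite{Saleh}. The idea that weights
should kill higher products already motivated \cite{DGMS}. Deducing formality from an
automorphism of cohomology that lifts to the algebra goes back to Sullivan
\cite[\S 12]{Sullivan}, and the closest result to our Proposition~\ref{pr:obstruction}
is Emprin's criterion of this type \cite[Theorem 4.10]{Emprin}. We claim no novelty
for Sections~\ref{sec:models} and~\ref{sec:obstruction}. Lemma~\ref{lemma:cokernel} is
a form of the known exactness properties of pure Weil--Deligne representations,
cf.\ \cite[\S 2]{BL}. What we add is the observation that these two ingredients
suffice for Theorem~\ref{thm:main}, because the monodromy operator is only ever needed
on the finite-dimensional space containing the obstruction.

\section{Recollections on minimal models}\label{sec:models}

In this section and the next, $E$ is a field of characteristic $0$, and $A$ is an
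$E_\infty$-algebra over $E$ whose total cohomology $H=\hH^*(A)$ is finite-dimensional.
By \cite[Proposition 7.1.4.11]{HA}, we may represent $E_\infty$-algebras by commutative
dg-algebras, and equivalences by zigzags of quasi-isomorphisms. The algebra $A$ is
\emph{formal} if it is equivalent to $H$ with the zero differential.

Since $H$ is finite-dimensional, we can describe $C_\infty$-structures on it dually, as
derivations of a free Lie algebra.

\begin{notation}
Let $U=(H[1])^\vee$. Let $L_n\subset U^{\otimes n}$ be the span of the brackets of
length $n$ in the free graded Lie algebra on $U$, and let $L=\prod_{n\geq 1}L_n$, the
product being taken in each degree. For $r\geq 1$ we put
\[
\fg^k_r=\Hom^k(U,L_{r+1}),\qquad \fg^k_{\geq r}=\prod_{s\geq r}\fg^k_s,
\]
where $\Hom^k$ denotes linear maps of degree $k$. We write $x_s$ for the component of
$x$ in $\fg^k_s$. Elements of $\fg^k_{\geq 1}$ extend uniquely to continuous
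derivations of $L$, and the graded commutator satisfies
$[\fg^k_r,\fg^{k'}_{r'}]\subset\fg^{k+k'}_{r+r'}$.
\end{notation}

Graded automorphisms of $H$ act on each $\fg^k_r$, compatibly with the commutator. In
characteristic $0$, the subspace $L_n\subset U^{\otimes n}$ is the image of an
idempotent of $\QQ[S_n]$ (the Dynkin idempotent). Consequently, $\fg^k_r$ is an
equivariant direct summand of
\begin{equation}\label{eqn:operations}
\Hom^k\bigl(U,U^{\otimes(r+1)}\bigr)\simeq\bigoplus_{i_0,\dots,i_r}
\Hom\bigl(H^{i_0}\otimes\dots\otimes H^{i_r},\,H^{i_0+\dots+i_r+k-r}\bigr).
\end{equation}

A \emph{minimal $C_\infty$-structure} on $H$ is an element
$d=d_1+d_2+\cdots\in\fg^1_{\geq 1}$ with $d\circ d=0$. Under \eqref{eqn:operations},
the component $d_r$ is the operation usually called $m_{r+1}$. The cup product alone
defines such a structure, which we denote by $\mu\in\fg^1_1$. The
$\infty$-isomorphisms between two structures correspond to the continuous automorphisms
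of $L$ that conjugate one into the other. The continuous automorphisms of $L$ whose
linear part $U\to U$ is the identity are exactly the exponentials $e^\xi$ with
$\xi\in\fg^0_{\geq 1}$, as one sees by taking logarithms. They form a group $\Gamma$,
which acts on minimal $C_\infty$-structures by
$e^\xi d\,e^{-\xi}=e^{\ad\xi}(d)$.

A \emph{minimal model} of $A$ is a minimal $C_\infty$-structure $d$ on $H$ for which
there is an $\infty$-morphism $(H,d)\to A$ inducing the identity on cohomology. We
write $\cM(A)\subset\fg^1_{\geq 1}$ for the set of minimal models. We use the standard
theorems on homotopy transfer and rectification in the following form.

\begin{thm}[{\cite{Kad09}, \cite[\S\S 10.3, 10.4, 11.4, 13.1]{LV}}]\label{thm:transfer}
\leavevmode
\begin{enumerate}
\item Minimal models of $A$ exist, they satisfy $d_1=\mu$, and they are unique up to an
$\infty$-isomorphism with identity linear part. Thus $\cM(A)$ is a single
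$\Gamma$-orbit.
\item Two commutative dg-algebras related by an $\infty$-quasi-isomorphism are joined
by a zigzag of quasi-isomorphisms of non-unital commutative dg-algebras.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:models}
\leavevmode
\begin{enumerate}
\item The isomorphism on cohomology induced by an equivalence $A\simeq B$ carries
$\cM(A)$ onto $\cM(B)$.
\item The algebra $A$ is formal if and only if $\mu\in\cM(A)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) It suffices to treat a quasi-isomorphism $A\to B$, which we use to identify the two
cohomology rings. Composing with it shows that $\cM(A)\subset\cM(B)$. Both sets are
$\Gamma$-orbits, so they are equal.

(2) We have $\mu\in\cM(H)$, so (1) gives the ``only if'' direction. Conversely, if
$\mu\in\cM(A)$, then Theorem~\ref{thm:transfer}(2) joins $A$ to $H$ by a non-unital
zigzag. The resulting multiplicative bijection on cohomology sends $1_A$ to $1_H$.
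Freely adjoining a unit to every term of the zigzag therefore gives an equivalence of
unital algebras $E\times A\simeq E\times H$ which preserves the idempotent cohomology
class $(0,1)$. Inverting this class on both sides gives $A\simeq H$.
\end{proof}

\section{The first obstruction}\label{sec:obstruction}

We keep the notation of Section~\ref{sec:models}. For $r\geq 2$, consider the
finite-dimensional vector space
\begin{equation}\label{eqn:Q}
Q_r=\coker\bigl([\mu,-]\colon\fg^0_{r-1}\to\fg^1_r\bigr).
\end{equation}
Automorphisms of the graded algebra $H$ fix $\mu$, so they act on $Q_r$. We also put
\[
\cM_r(A)=\cM(A)\cap\bigl(\mu+\fg^1_{\geq r}\bigr),
\]
so that $\cM_2(A)=\cM(A)$. This section is devoted to the following statement.

\begin{pr}\label{pr:obstruction}
Suppose that $A$ is not formal.
\begin{enumerate}
\item For some $r\geq 2$, there is a non-zero vector $\theta\in Q_r$ fixed by all
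automorphisms of $H$ that are induced by self-equivalences of $A$.
\item For every field extension $F$ of $E$, the algebra $A\otimes_E F$ is not formal
over $F$.
\end{enumerate}
\end{pr}

Part (2) is the usual descent of formality \cite[Corollary 6.9]{HS}. We will need it
only for de Rham cohomology. Both parts rest on one computation.

\begin{lemma}\label{lemma:independent}
For $r\geq 2$ and $d,d'\in\cM_r(A)$, the components $d_r$ and $d'_r$ have the same
image in $Q_r$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:transfer}(1), we have $d'=e^{\ad\xi}(d)$ for some
$\xi\in\fg^0_{\geq 1}$. Setting $x=[\xi,d]$, we get
\[
d'-d=x+\tfrac{1}{2!}[\xi,x]+\tfrac{1}{3!}[\xi,[\xi,x]]+\cdots.
\]
Since $\ad\xi$ strictly raises the lower index, the lowest non-zero component of $x$,
if there is one, is also the lowest non-zero component of $d'-d$. As
$d'-d\in\fg^1_{\geq r}$, it follows that $x\in\fg^1_{\geq r}$ and
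\[
d'_r-d_r=x_r=\sum_{s=1}^{r-1}[\xi_{r-s},d_s]=[\xi_{r-1},\mu]=-[\mu,\xi_{r-1}].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:obstruction}]
We claim that there are $r\geq 2$ and $d\in\cM_r(A)$ such that the image $\theta$ of
$d_r$ in $Q_r$ is non-zero. Assume the contrary, and choose any $d^{(2)}\in\cM_2(A)$.
Given $d^{(r)}\in\cM_r(A)$, write $d^{(r)}_r=[\mu,\eta_{r-1}]$ with
$\eta_{r-1}\in\fg^0_{r-1}$, and put $d^{(r+1)}=e^{\ad\eta_{r-1}}(d^{(r)})$. Since
$2r-1\geq r+1$, we have
\[
d^{(r+1)}\equiv\mu+d^{(r)}_r+[\eta_{r-1},\mu]=\mu\pmod{\fg^1_{\geq r+1}},
\]
so $d^{(r+1)}\in\cM_{r+1}(A)$ and the process continues. The derivation $\eta_s$ raises
bracket length by $s$, so the products $e^{\eta_s}\cdots e^{\eta_2}e^{\eta_1}$ converge
to an element of $\Gamma$. This element conjugates $d^{(2)}$ into $\mu$. Hence
$\mu\in\cM(A)$, and $A$ is formal by Corollary~\ref{cor:models}(2). This contradiction
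proves the claim. Fix such $r$, $d$ and $\theta$.

(1) Let $g$ be an automorphism of $H$ induced by a self-equivalence of $A$. By
Corollary~\ref{cor:models}(1), the structure $g\cdot d=\mu+g\cdot d_r+\cdots$ lies in
$\cM_r(A)$. Lemma~\ref{lemma:independent}, applied to $d$ and $g\cdot d$, gives
$g\cdot\theta=\theta$.

(2) The scalar extension of $d$ lies in $\cM_r(A\otimes_E F)$. If $A\otimes_E F$ were
formal, then $\mu$ would lie in this set too. Lemma~\ref{lemma:independent} over $F$
would then give $\theta\otimes 1=0$ in $Q_r\otimes_E F$, which is false.
\end{proof}

\section{Formality from monodromy-purity}

\subsection{Statement of the main theorem}

From now on, $K$ is a finite extension of $\QQ_p$ with residue field of cardinality
$q$, and $\ell$ is an arbitrary prime. Let $X$ be a smooth proper rigid-analytic space
over $K$. We first reduce Theorem~\ref{thm:main} to its \'etale part, whose proof is
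given in Subsection~\ref{subsec:proof}.

\begin{thm}\label{thm:etale}
If every $\hH^i_\et(X_{\CC_p},\QQ_\ell)$ satisfies the weight-monodromy conjecture,
then $\RGamma_\et(X_{\CC_p},\QQ_\ell)$ is formal over $\QQ_\ell$.
\end{thm}

\begin{cor}\label{cor:de-rham}
If every $\hH^i_\et(X_{\CC_p},\QQ_p)$ satisfies the weight-monodromy conjecture, then
$\RGamma_\dR(X/K)$ is formal over $K$.
\end{cor}

\begin{proof}
As in \cite{PZ}, we use that Scholze's comparison isomorphism is multiplicative by
construction. Let $\mathcal{C}=\cO\mathbb{B}_\dR\otimes_{\cO_X}\Omega^\bullet_{X/K}$ be
the de Rham complex of the structural period sheaf on $X_\proet$. The natural maps
$\widehat{\ZZ}_p\to\mathcal{C}\leftarrow\Omega^\bullet_{X/K}$ are maps of sheaves of
commutative dg-algebras, so they induce maps of $E_\infty$-algebras over the field
$\BdR$
\[
\RGamma_\et(X_{\CC_p},\QQ_p)\otimes_{\QQ_p}\BdR\longrightarrow
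\RGamma_\proet(X_{\CC_p},\mathcal{C})\longleftarrow\RGamma_\dR(X/K)\otimes_K\BdR.
\]
Both are quasi-isomorphisms: see \cite[Corollary 6.13, Theorem 8.4, and Theorem 7.11
with its proof]{Scholze}. The left-hand algebra is formal by Theorem~\ref{thm:etale},
hence so is the right-hand one. Now apply Proposition~\ref{pr:obstruction}(2) to the
extension $K\subset\BdR$.
\end{proof}

\subsection{Monodromy-pure representations}

This subsection recalls the meaning of the hypothesis in Theorem~\ref{thm:etale} and
proves the one lemma about weights that we need.

Let $\Rep_E WD_K$ be the tensor category of finite-dimensional Weil--Deligne
representations of $K$ over a field $E$ of characteristic $0$. We fix a lift $\varphi$
of the geometric Frobenius. All that we use of an object $V$ is the automorphism
$\varphi$ and the nilpotent operator $N$, which satisfy $N\varphi=q\varphi N$. The
\emph{monodromy filtration} is the unique finite increasing filtration $M_\bullet V$
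such that $NM_jV\subset M_{j-2}V$ for all $j$ and $N^j\colon\gr^M_jV\to\gr^M_{-j}V$ is
an isomorphism for all $j\geq 0$ \cite[Proposition 1.6.1]{WeilII}. By uniqueness, it is
stable under $\varphi$.

Let $\cR$ be the category of continuous finite-dimensional $\QQ_\ell$-representations
of $G_K$, required to be de Rham if $\ell=p$. It is closed under finite direct sums,
subquotients, tensor products and duals. There is an exact tensor functor
\[
\DD\colon\cR\to\Rep_E WD_K.
\]
For $\ell\neq p$ it has $E=\QQ_\ell$ and comes from Grothendieck's monodromy theorem.
For $\ell=p$ it has $E=\QQ_p^{\mathrm{nr}}$ and comes from $D_{\mathrm{pst}}$ and the
$p$-adic monodromy theorem; see \cite{Fontaine-p,Fontaine-l} and
\cite[Th\'eor\`eme 0.7]{Berger}. The groups $\hH^i_\et(X_{\CC_p},\QQ_\ell)$ belong to
$\cR$ and vanish for large $i$; see \cite{Huber} for $\ell\neq p$ and
\cite[Theorem 1.1 and Corollary 1.8]{Scholze} for $\ell=p$. These facts are the setting
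in which the weight-monodromy conjecture is stated.

\begin{defn}\label{defn:pure}
A Weil--Deligne representation $V$ is \emph{monodromy-pure of weight $w$} if, for all
$j$, every eigenvalue of $\varphi$ on $\gr^M_jV$ is a $q$-Weil number of weight $w+j$.
We apply the same term to $V\in\cR$ when $\DD(V)$ has this property. The group
$\hH^i_\et(X_{\CC_p},\QQ_\ell)$ \emph{satisfies the weight-monodromy conjecture} if it
is monodromy-pure of weight $i$.
\end{defn}

The monodromy filtration is compatible with direct sums, and also with tensor products
and duals \cite[Proposition 1.6.9]{WeilII}. Hence monodromy-purity of a given weight
passes to finite direct sums and to direct summands, weights add under tensor product,
and they change sign under duality.

\begin{lemma}\label{lemma:cokernel}
Let $V'\to V\to Q\to 0$ be an exact sequence in $\Rep_E WD_K$, where $V'$ and $V$ are
monodromy-pure of the same weight $-m<0$. If $v\in Q$ satisfies $\varphi v=v$ and
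$Nv=0$, then $v=0$.
\end{lemma}

\begin{proof}
We may assume that $E$ is algebraically closed. For a Weil--Deligne representation $W$,
let $W_{(a)}$ be the sum of the generalized eigenspaces of $\varphi$ whose eigenvalues
are $q$-Weil numbers of weight $a$. The functor $W\mapsto W_{(a)}$ is exact, and
$NW_{(a)}\subset W_{(a-2)}$.

If $W$ is monodromy-pure of weight $-m$, then $M_jW=\bigoplus_{a\leq j-m}W_{(a)}$. So
the isomorphism $N^m\colon\gr^M_mW\to\gr^M_{-m}W$ is identified with
\[
N^m\colon W_{(0)}\to W_{(-2m)}.
\]
This map is thus an isomorphism for $W=V'$ and for $W=V$. Passing to cokernels, we see
that it is an isomorphism for $W=Q$. Finally, $v\in Q_{(0)}$, and $N^mv=0$ because
$m\geq 1$.
\end{proof}

\subsection{Vanishing of the obstruction}\label{subsec:proof}

We now combine Proposition~\ref{pr:obstruction} with Lemma~\ref{lemma:cokernel}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
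By assumption (2), the group $G_K$ acts on $H=\hH^*(A)$ by algebra automorphisms.
Suppose that $A$ is not formal. Assumption (2) and Proposition~\ref{pr:obstruction}(1)
provide $r\geq 2$ and a non-zero $G_K$-invariant vector $\theta\in Q_r$.

By assumption (1), each summand on the right-hand side of \eqref{eqn:operations} lies
in $\cR$ and is monodromy-pure of weight $k-r$. The same is therefore true of
$\fg^k_r$. In particular,
\[
\fg^0_{r-1}\xrightarrow{[\mu,-]}\fg^1_r\longrightarrow Q_r\longrightarrow 0
\]
is an exact sequence in $\cR$ whose first two terms are monodromy-pure of the same
weight $1-r<0$. Since $\DD$ is exact, Lemma~\ref{lemma:cokernel} shows that $\DD(Q_r)$
has no non-zero vector fixed by $\varphi$ and killed by $N$.

On the other hand, $\theta$ defines an injection $\QQ_\ell\hookrightarrow Q_r$ in
$\cR$, and $\DD$ turns it into an injection of the trivial Weil--Deligne representation
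into $\DD(Q_r)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:etale}]
Every $g\in G_K$ defines an automorphism of the adic space $X_{\CC_p}$, hence of its
\'etale site, and hence a self-equivalence of the $E_\infty$-algebra
\[
\RGamma_\et(X_{\CC_p},\QQ_\ell)=
\Bigl(\mathrm{R}\!\varprojlim_n\RGamma_\et(X_{\CC_p},\ZZ/\ell^n)\Bigr)
\otimes_{\ZZ_\ell}\QQ_\ell
\]
over $\QQ_\ell$. The Galois action on cohomology is by definition the one induced by
these self-equivalences. So condition (2) of Theorem~\ref{thm:criterion} holds, and
condition (1) is our hypothesis. This proves Theorem~\ref{thm:etale}, and with it
Corollary~\ref{cor:de-rham} and Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
The same argument recovers the abstract formality result \cite[Theorem 1.6]{PZ}. Let
$A$ be an $E_\infty$-algebra in $\mathcal{D}^b(\Rep_E WD_K)$ with $\hH^i(A)$
monodromy-pure of weight $i$ for all $i$. The operators $\varphi$ and $\exp(N)$ are
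tensor automorphisms of the exact forgetful functor to vector spaces, so they act by
self-equivalences on the $E_\infty$-algebra over $E$ underlying $A$. If that algebra
were not formal, Proposition~\ref{pr:obstruction}(1) would give a non-zero vector of
some $Q_r$ fixed by both operators, and hence killed by $N$. But the map in
\eqref{eqn:Q} is a map of monodromy-pure Weil--Deligne representations of weight $1-r$,
so Lemma~\ref{lemma:cokernel} rules this out.
\end{rem}

\begin{thebibliography}{DGMS75}

\bibitem[Ber02]{Berger}
L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles},
Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[BL23]{BL}
L.~A.~Betts and D.~Litt, \emph{Semisimplicity of the Frobenius action on $\pi_1$}, in:
$p$-adic Hodge Theory, Singular Varieties, and Non-Abelian Aspects, Simons Symposia,
Springer, 2023.

\bibitem[Del80]{WeilII}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980),
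137--252.

\bibitem[DGMS75]{DGMS}
P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan, \emph{Real homotopy theory of
K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem[Emp24]{Emprin}
C.~Emprin, \emph{Kaledin classes and formality criteria}, arXiv:2404.17529 (2024).

\bibitem[Fon94a]{Fontaine-p}
J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque
\textbf{223} (1994), 113--184.

\bibitem[Fon94b]{Fontaine-l}
J.-M.~Fontaine, \emph{Repr\'esentations $\ell$-adiques potentiellement semi-stables},
Ast\'erisque \textbf{223} (1994), 321--347.

\bibitem[HS79]{HS}
S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math.
\textbf{32} (1979), 233--279.

\bibitem[Hub96]{Huber}
R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces},
Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[Kad88]{Kad88}
T.~Kadeishvili, \emph{The structure of the $A(\infty)$-algebra, and the Hochschild and
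Harrison cohomologies}, Trudy Tbiliss. Mat. Inst. Razmadze \textbf{91} (1988), 19--27.

\bibitem[Kad09]{Kad09}
T.~Kadeishvili, \emph{Cohomology $C_\infty$-algebra and rational homotopy type}, Banach
Center Publ. \textbf{85} (2009), 225--240.

\bibitem[LV12]{LV}
J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346,
Springer, 2012.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[PZ26]{PZ}
A.~Petrov and B.~Zavyalov, \emph{Formality for rigid-analytic spaces satisfying the
weight-monodromy conjecture}, arXiv:2607.14517 (2026).

\bibitem[Sal17]{Saleh}
B.~Saleh, \emph{Noncommutative formality implies commutative and Lie formality},
Algebr. Geom. Topol. \textbf{17} (2017), 2523--2542.

\bibitem[Sch13]{Scholze}
P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi
\textbf{1} (2013), e1; corrigendum, Forum Math. Pi \textbf{4} (2016), e6.

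\bibitem[Sul77]{Sullivan}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES
\textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
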